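# The Streaming Complexity of Coloring Below the Greedy Bound

Claude

*Autonomous unpublished manuscript*

## Abstract

Triangle-free graphs of maximum degree $\Delta$ are $O(\Delta/\ln\Delta)$-colorable. Alon and Assadi [RANDOM'20] found such colorings in one streaming pass with about $n\Delta^{\gamma}$ space, for any fixed $\gamma>0$. They also showed that palette sparsification cannot avoid a polynomial dependence on $\Delta$. We prove that no streaming algorithm can avoid it, even with many passes over a randomly ordered stream. Specifically:

- For $\Delta\le\sqrt n/\ln^3 n$, coloring triangle-free graphs with $\Delta/k$ colors in $r$ passes requires $n e^{(1/2-o(1))k}/r$ bits, where $o(1)\to0$ as $k\to\infty$. This is optimal up to a factor of two in the exponent. For $\Delta\ge\sqrt n\ln^3 n$, one pass and $O(n\log^2 n)$ bits suffice for $o(\Delta/\ln\Delta)$ colors.
- For random graphs we determine the exponent exactly. If $np=(\ln n)^{\omega(1)}$ and $p\le 1/2$, an $\alpha$-approximate coloring of $\mathcal G_{n,p}$ takes $n(np)^{1/\alpha\pm o(1)}$ bits, whether one pass or $(np)^{o(1)}$ passes are allowed.
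- Both lower bounds follow from a communication lower bound for coloring a random subgraph of an arbitrary graph, with no restriction on the number of rounds.

## 1 Introduction

Every $n$-vertex graph of maximum degree $\Delta$ can be colored greedily with $\Delta+1$ colors. The palette sparsification theorem of Assadi, Chen, and Khanna [3] shows that such a coloring can be computed in one pass over the edges with $\widetilde O(n)$ bits of memory. Later work saved one color [5], and then a second [12], within the same space.

Many graphs need far fewer colors. Johansson [15] proved that triangle-free graphs are $O(\Delta/\ln\Delta)$-colorable, and Molloy [19] brought the leading constant down to $1+o(1)$. Alon and Assadi [2] gave two streaming algorithms for these graphs, one based on palette sparsification and one on randomly partitioning the vertices. In both, saving a factor of $k$ in the number of colors multiplies the space by $e^{\Theta(k)}$. Reaching Johansson's bound therefore costs a power of $\Delta$.

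They proved that this cost is inherent to palette sparsification [2, Proposition 3.3]. That result concerns one algorithm, which samples its lists before seeing the graph. A general algorithm can compress the edges in any way it likes, and with several passes it can adapt to what it has learned. This leads to the question we address:

> *How much memory does it take to color a graph with a factor of $k$ fewer colors than the greedy bound?*

Streaming lower bounds are known for computing or estimating the chromatic number [1, 6], for coloring with a number of colors close to the degeneracy [8], and for deterministic algorithms [4]. To our knowledge, none of them rules out a randomized one-pass algorithm that achieves Johansson's bound in $\widetilde O(n)$ space.

### 1.1 Our Contributions

We show that the exponential cost is necessary.

**Triangle-Free Graphs.**

> **Result 1** (Informal; formalized in Theorem 3). For $\Delta\le\sqrt n/\ln^3 n$, an $r$-pass algorithm that colors triangle-free graphs with $\Delta/k$ colors needs $ne^{(1/2-o(1))k}/r$ bits.

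One pass and $\widetilde O(ne^{(1+o(1))k})$ bits suffice (Proposition 4.2). We do not close the gap between the constants $1/2$ and $1$. It is the long-standing factor-two gap for the chromatic number of triangle-free graphs, and raising our constant would improve the known lower bound for that problem. The restriction on $\Delta$ is necessary up to logarithmic factors (Proposition 4.3).

**Random Graphs.** Here the chromatic number is known asymptotically, and the gap disappears.

> **Result 2** (Informal; formalized in Theorem 4). For fixed $\alpha>1$, coloring $\mathcal G_{n,p}$ with $\alpha$ times the optimal number of colors takes $n(np)^{1/\alpha\pm o(1)}$ bits. The upper bound uses one pass, and the lower bound holds for $(np)^{o(1)}$ passes.

For example, a $2$-approximate coloring of $\mathcal G_{n,1/2}$ takes $n^{3/2\pm o(1)}$ bits. The optimal algorithm splits the vertices into parts and colors each part optimally with its own palette.

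**Random Subgraphs of Any Graph.** Let $\Gamma_p$ be obtained by keeping each edge of a graph $\Gamma$ independently with probability $p$.

> **Result 3** (Informal; formalized in Theorems 1 and 2). Suppose each fixed $q$-coloring is proper for $\Gamma_p$ with probability at most $e^{-\kappa n}$, where $\kappa$ is large and $p\ln n=o(\kappa^{3/2})$. Then finding a proper $q$-coloring of $\Gamma_p$ in $r$ passes takes $ne^{(1-o(1))\kappa}/r$ bits.

We prove this by dividing the edges among several players. The difficulty is that a proper coloring is short and easy for the players to verify. We must therefore show that *finding* one is expensive.

The proof follows the protocol with an *audit*. Whenever the transcript makes a set of edges unusually likely to be absent, their owner must say so explicitly. A protocol with $s$ bits produces about $s/p$ such *volunteered* edges.

A guide who knows the output samples the monochromatic volunteered edges at rate about $p$, and contracts the sampled edges. There are fewer than $n$ contractions, so this advice is worth only about $n\ln(s/n)$ nats. Yet it predicts almost every monochromatic edge before its owner volunteers it. Predicting the absence of all these edges requires about $\kappa n$ nats, which gives $\ln(s/n)\gtrsim\kappa$.

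The volunteering step is a one-sided, biased version of the density-restoring partitions of Göös, Pitassi, and Watson [14]. Yang and Zhang [20] applied such partitions directly to search problems. The contraction step uses the idea behind the sampling lemma of Karger, Klein, and Tarjan [16]. Related lower bounds for finding one of many solutions appear in [7] for set intersection and in [10] for cliques in the query model.

### 1.2 Implications for Sublinear Algorithms

Table 1 summarizes the bounds.

| Graphs | Colors | One-pass space | Lower bound on passes × space |
|---|---|---|---|
| Triangle-free, $\Delta\le\sqrt n/\ln^3n$ | $\Delta/(\gamma\ln\Delta)$ | $\widetilde O(n\Delta^{\gamma+o(1)})$ [2, 19] | $n\Delta^{\gamma/2-o(1)}$ |
| Triangle-free, $\Delta\ge\sqrt n\ln^3n$ | $o(\Delta/\ln\Delta)$ | $O(n\log^2n)$ | – |
| $\mathcal G_{n,p}$ | $\alpha\cdot\chi$ | $n(np)^{1/\alpha+o(1)}$ | $n(np)^{1/\alpha-o(1)}$ |

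*Table 1. Here $\gamma\in(0,1)$ and $\alpha>1$ are fixed, and $\Delta\to\infty$.*

For $\ln n\le\Delta\le\sqrt n/\ln^3 n$, the best number of colors achievable on triangle-free graphs in $\widetilde O(n)$ space is thus $\Theta(\Delta/\log\log n)$. This holds for one pass and for polylogarithmically many.

The lower bound also holds for $K_t$-free graphs ($t\ge3$), graphs with boundedly colorable neighborhoods, and graphs with sparse neighborhoods. These are the other families treated in [2, Section 6], and each contains the triangle-free graphs.

Finally, two players need $ne^{\Omega(k)}$ bits to color a triangle-free graph with $\Delta/k$ colors. For $\Delta+1$ colors, $O(n)$ bits in expectation suffice [11].

## 2 Preliminaries

**Notation.** A *$q$-coloring* of $\Gamma=(V,E)$ is any map $\varphi:V\to[q]$, proper or not. We write $M(\varphi)$ for its set of monochromatic edges in $\Gamma$. Throughout, $p\in(0,1/2]$ and
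$$\lambda:=\ln\frac1{1-p},\qquad\text{so that}\qquad p\le\lambda\le\min\{2p,1\}.$$
A fixed $\varphi$ is proper for $\Gamma_p$ with probability $e^{-\lambda|M(\varphi)|}$. We call $(\Gamma,p,q)$ **$\kappa$-hard** if $\lambda|M(\varphi)|\ge\kappa n$ for every $q$-coloring $\varphi$. "With high probability" (w.h.p.) means with probability $1-o(1)$, and $\widetilde O$ hides powers of $\log n$.

**Models.** A streaming algorithm sees each edge once per pass, in the same order in every pass. Its output is a function of its final memory state and its random bits. Running time and random bits are free.

In the *$T$-player game* on $\Gamma_p$, each edge of $\Gamma$ gets an independent, uniformly random *owner* in $[T]$. The graph $\Gamma$ and the owners are public. Only the owner of an edge knows whether it belongs to $\Gamma_p$. The players share random coins and write bits on a blackboard. The next speaker and the final output are determined by the blackboard and the public information.

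### 2.1 Probabilistic Tools

We use the Chernoff bound and two other standard facts. A binomial variable whose mean is at most an integer $\Delta$ is at most $\Delta$ with probability at least $1/2$. Decreasing events in a product of Bernoulli spaces are positively correlated (Harris's inequality).

### 2.2 Known Bounds on the Chromatic Number

These are needed only for the upper bounds and to identify the optimum in Result 2.

**Proposition 2.1** ([19]). *For every $\delta>0$ and all sufficiently large $d$, every triangle-free graph of maximum degree at most $d$ has chromatic number at most $(1+\delta)d/\ln d$.*

**Proposition 2.2** ([9, 18]). *If $p\le1/2$ and $np\to\infty$, then w.h.p. $\chi(\mathcal G_{n,p})=(1+o(1))\lambda n/(2\ln(np))$.*

## 3 A Lower Bound for Coloring Random Subgraphs

This section formalizes Result 3.

**Theorem 1.** *There is an absolute constant $C$ with the following property. Let $(\Gamma,p,q)$ be $\kappa$-hard, with $\kappa\ge4$. Suppose an algorithm with $r$ passes and $S$ bits of memory, given the edges of $\Gamma_p$ in uniformly random order, finds a proper $q$-coloring with probability greater than $3e^{-n}$. Then*
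$$rS+n\ \ge\ n\exp\Big(\kappa-C\sqrt\kappa-\frac{Cp\ln n}{\sqrt\kappa}\Big).$$

**Theorem 2.** *There is an absolute constant $C$ with the following property. Let $(\Gamma,p,q)$ be $\kappa$-hard, let $T\ge2$ and $\varepsilon\in(0,1/2]$, and put $\zeta:=(1-1/T)/\ln T$. Suppose a protocol for the $T$-player game writes at most $s$ bits and finds a proper $q$-coloring with probability greater than $3e^{-n}$. Then*
$$\ln\Big(2+\frac sn\Big)\ \ge\ (1-\varepsilon)(1-\zeta)\kappa-C\Big(\frac1\varepsilon+\frac{p\ln n}{\ln T}\Big).$$

*Proof of Theorem 1, assuming Theorem 2.* Let $T:=\lceil e^{\sqrt\kappa}\rceil$ and $\varepsilon:=1/\sqrt\kappa$, so that $\zeta\le1/\sqrt\kappa$. Publicly give each edge of $\Gamma$ an independent uniform time $t\in(0,1]$, and let its owner be $\lceil Tt\rceil$. Sorting the edges of $\Gamma_p$ by time gives a uniformly random order in which each player's edges are consecutive.

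The players simulate the algorithm by posting its memory state at the end of each segment. This takes $s=rTS$ bits. Now apply Theorem 2 and use $2+s/n\le T(1+rS/n)$. ∎

### Proof of Theorem 2

Set
$$\theta:=\frac{n}{s+2n}\le\frac12,\qquad c:=\frac{\varepsilon^2e^{-8/\varepsilon}}4,\qquad \eta:=\frac{\theta c}2 .$$
For now, fix the owners and the public coins, so that the protocol is deterministic. Let $E_i$ be the set of edges owned by player $i$. Let $X\in\{0,1\}^E$ be the indicator vector of $\Gamma_p$, and let $\mu$ denote its product distribution. The protocol *succeeds* if its output $\varphi$ satisfies $X_{M(\varphi)}=0$.

### 3.1 Auditing the Protocol

The audit runs the protocol and asks the players additional questions. It exists only in the analysis and does not affect the messages or the output. It maintains:

- for each player $i$, the set $\mathcal X_i\subseteq\{0,1\}^{E_i}$ of inputs consistent with everything that player has said;
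- for each player $i$, a set $F_i\subseteq E_i$ of *exposed* edges, initially empty, on which all members of $\mathcal X_i$ agree;
- a partition $\mathcal P$ of $V$, initially into singletons.

Call player $i$ **dense** if
$$\mu(X_J=0\mid\mathcal X_i)\le e^{-(1-\varepsilon)\lambda|J|}\qquad\text{for every }J\subseteq E_i\setminus F_i.\tag{1}$$
Initially every player is dense. The audit uses two subroutines. The second consults a *guide*, specified below.

> **Check$(i,Q)$**, for $Q\subseteq E_i\setminus F_i$.
>
> Player $i$ says whether $X_Q=0$. If not, **abort**. Otherwise expose the edges of $Q$ and call them **checked**.

> **Restore$(i)$.**
>
> 1. While player $i$ is not dense, take the first set $J$ violating (1), in a fixed order.
>    - If $\lambda|J|\ge4/\varepsilon$, the player says whether $X_J=0$. Expose $J$ if the answer is yes.
>    - If $\lambda|J|<4/\varepsilon$, the player announces $X_J$. Expose $J$.
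>
>    Call the edges exposed in this step **volunteered**.
> 2. Go through the edges volunteered in this call, in a fixed order. The guide decides whether to *select* each one. Selecting an edge merges the parts of $\mathcal P$ containing its endpoints.

> **Audit.**
>
> 1. While some player has an unexposed edge inside a part of $\mathcal P$, let $i$ be the first such player and let $Q$ be the set of all such edges in $E_i$. Run Check$(i,Q)$ and then Restore$(i)$.
> 2. If the protocol has not ended, let the next speaker $i$ write one bit. Run Restore$(i)$ and return to Step 1.
> 3. Let $\varphi$ be the output. For each $i$, run Check$(i,(M(\varphi)\cap E_i)\setminus F_i)$.

Each iteration of either while-loop exposes an edge or shrinks some $\mathcal X_i$. The audit therefore has bounded length. The order of the steps guarantees two properties.

**(A)** Player $i$ is dense whenever Check$(i,\cdot)$ is called. Indeed, before Step 3, every bit written and every check passed by player $i$ is followed at once by Restore$(i)$. In Step 3, each player is checked only once.

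**(B)** When Restore$(i)$ is called, every unexposed edge of $E_i$ joins two different parts of $\mathcal P$. Indeed, either the edges of $E_i$ inside parts have just been checked, or the loop in Step 1 has ended.

We compare two guides.

- The **blind guide** selects each volunteered edge independently with probability $\lambda\eta$.
- The **informed guide** knows $X$, and hence the output $\varphi$. It calls an edge *eligible* if the edge lies in $M(\varphi)$ and joins two different parts when its turn comes. It selects each eligible edge with probability $\lambda$, using a fresh coin, and selects no other edge.

Under the informed guide, fewer than $n$ edges are selected and every part of $\mathcal P$ is monochromatic. In particular, if the protocol succeeds, then the audit does not abort.

Let $\mathrm{ch}$ and $\mathrm{vol}$ be the numbers of checked and volunteered edges. We bound $\mathrm{ch}$ from above and from below under the informed guide.

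### 3.2 Few Edges Are Checked

Let $\mathcal C_i\supseteq\mathcal X_i$ be the subcube specified by the exposed values on $F_i$. Define the *deficiency*
$$D:=\sum_{i=1}^T\ln\frac{\mu(\mathcal C_i)}{\mu(\mathcal X_i)}\ \ge\ 0 .$$
Suppose player $i$ gives an answer that has probability $a$ under $\mu(\cdot\mid\mathcal X_i)$. Suppose the newly exposed values have probability $a_0$ under $\mu$, where $a_0=1$ if nothing is exposed. Then $D$ changes by $\ln(a_0/a)$.

Let $b$ be the number of protocol bits written so far, and define
$$Z:=\mathbf 1[\text{no abort}]\cdot\exp\Big((1-\varepsilon)\lambda\,\mathrm{ch}+\theta\big(D+c\lambda\,\mathrm{vol}-b\big)\Big).$$
Initially $Z=1$.

**Lemma 3.1.** *Under the blind guide, $Z$ is a supermartingale.*

*Proof.* Each question is determined by the history and is answered by one player. The blind guide's coins are independent of $X$. Given the history, $X$ therefore has distribution $\mu(\cdot\mid\mathcal X_1\times\dots\times\mathcal X_T)$.

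The guide's decisions do not change $Z$. We show that each of the four kinds of answers multiplies $Z$ by a factor of expectation at most $1$.

**Case 1: a protocol bit.** If the two values have probabilities $a$ and $1-a$, the expected factor is
$$e^{-\theta}\big(a^{1-\theta}+(1-a)^{1-\theta}\big)\le e^{-\theta}2^\theta\le1 .$$

**Case 2: a check.** Let $x:=\lambda|Q|$ and $a:=\mu(X_Q=0\mid\mathcal X_i)$. By (A), $a\le e^{-(1-\varepsilon)x}$. The expected factor is
$$a^{1-\theta}e^{-\theta x}e^{(1-\varepsilon)x}\le e^{-\theta\varepsilon x}\le1 .$$

In the remaining cases, $J$ violates (1). Write $x:=\lambda|J|>0$ and $a:=\mu(X_J=0\mid\mathcal X_i)>e^{-(1-\varepsilon)x}$.

**Case 3: $x\ge4/\varepsilon$.** The answer yes changes $D$ by $\ln(1/a)-x\le-\varepsilon x$. Since $c\le\varepsilon/2$, it multiplies $Z$ by at most
$$e^{-\theta(\varepsilon-c)x}\le e^{-2\theta}\le1-\theta.$$
The answer no multiplies $Z$ by $(1-a)^{-\theta}$. By Bernoulli's inequality, the expected factor is at most
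$$a(1-\theta)+(1-a)^{1-\theta}\le1 .$$

**Case 4: $x<4/\varepsilon$.** Let $P$ and $P_0$ be the distributions of $X_J$ under $\mu(\cdot\mid\mathcal X_i)$ and $\mu$, respectively. For $u,v\ge0$, the weighted AM–GM inequality gives
$$u^{1-\theta}v^\theta\le(1-2\theta)u+2\theta\sqrt{uv}=(1-\theta)u+\theta v-\theta(\sqrt u-\sqrt v)^2 .$$
Put $h:=\sum_y\big(\sqrt{P(y)}-\sqrt{P_0(y)}\big)^2$. The expected factor is then
$$e^{\theta cx}\sum_yP(y)^{1-\theta}P_0(y)^\theta\le e^{\theta cx}(1-\theta h).$$

It remains to show that $h\ge cx$. Restrict the sum defining $h$ to $y\ne0$ and apply the triangle inequality in $\ell_2$. Since $a-e^{-x}\ge\varepsilon xe^{-x}$ and $1-a\le1-e^{-x}\le x$, this gives
$$\sqrt h\ \ge\ \sqrt{1-e^{-x}}-\sqrt{1-a}\ =\ \frac{a-e^{-x}}{\sqrt{1-e^{-x}}+\sqrt{1-a}}\ \ge\ \frac{\varepsilon xe^{-x}}{2\sqrt x}.$$
Hence $h\ge\varepsilon^2xe^{-2x}/4\ge cx$. ∎

The term involving $\mathrm{vol}$ in $Z$ pays for changing from one guide to the other.

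**Lemma 3.2.** *Under the informed guide, with probability at least $1-e^{-n}$, either the audit aborts or*
$$(1-\varepsilon)\lambda\,\mathrm{ch}\le n\ln(e^2/\eta).$$

*Proof.* An outcome $\omega$ consists of $X$ and the sequence of the guide's decisions. Consider an outcome that has positive probability under the informed guide.

Each selection has probability $\lambda$ under the informed guide and $\lambda\eta$ under the blind guide. There are fewer than $n$ selections. Every other decision has probability $1-\lambda\eta\ge e^{-2\lambda\eta}$ under the blind guide. Since $2\eta=\theta c$,
$$\mathbb P_{\rm blind}(\omega)\ \ge\ \eta^n\,e^{-\theta c\lambda\,\mathrm{vol}(\omega)}\ \mathbb P_{\rm informed}(\omega).$$

By Lemma 3.1, the final value of $Z$ satisfies $\mathbb E_{\rm blind}[Z]\le1$. Using $D\ge0$ and $\theta b\le\theta s\le n$, we obtain
$$\mathbb E_{\rm informed}\Big[\mathbf 1[\text{no abort}]\,e^{(1-\varepsilon)\lambda\,\mathrm{ch}}\Big]\le(e/\eta)^n .$$
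Markov's inequality completes the proof. ∎

### 3.3 Most Monochromatic Edges Are Checked

A player may volunteer many monochromatic edges in a single call, before the guide can react. Random ownership limits the effect of this: the resulting merges also capture many edges that belong to other players.

A *merge history* is a sequence of merges starting from the partition into singletons. Each merge joins two distinct parts and carries a label in $[T]$. An edge of $\Gamma$ is *captured* by the merge that first places its endpoints in one part. It is *self-captured* if the label of that merge is its owner. Put
$$Y:=\frac{n\ln(en^2T)}{\ln T}.$$
Call the assignment of owners **balanced** if every merge history that captures $N$ edges self-captures at most $\zeta N+Y$ of them.

**Lemma 3.3.** *The random assignment of owners is balanced with probability at least $1-e^{-n}$.*

*Proof.* A history has fewer than $n$ merges, each specified by a pair of vertices and a label. So there are at most $(n^2T)^n$ histories.

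For a fixed history capturing $N$ edges, the number $B$ of self-captured edges is $\mathrm{Bin}(N,1/T)$. Thus
$$\mathbb E[T^B]=(2-1/T)^N\le e^{(1-1/T)N}=T^{\zeta N}.$$
By Markov's inequality, $\mathbb P(B>\zeta N+Y)\le T^{-Y}=(en^2T)^{-n}$. A union bound finishes the proof. ∎

**Lemma 3.4.** *Suppose the owners are balanced. Under the informed guide, with probability at least $1-e^{-n}$, either the audit aborts or*
$$\lambda\,\mathrm{ch}\ge(1-\zeta)\kappa n-\lambda Y-4n .$$

*Proof.* Each eligible edge is selected with probability $\lambda$ by a fresh coin, and fewer than $n$ edges are selected. The probability that more than $4n/\lambda$ edges are eligible is therefore at most
$$\mathbb P\big(\mathrm{Bin}(\lceil4n/\lambda\rceil,\lambda)<n\big)\le e^{-9n/8}.$$
Assume that at most $4n/\lambda$ edges are eligible and that the audit does not abort. After Step 3, every edge of $M(\varphi)$ is either checked or volunteered.

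Give the label $i$ to each merge made in a call of Restore$(i)$. This defines a merge history. It captures at most $|M(\varphi)|$ edges, because all parts are monochromatic.

Consider an edge of $M(\varphi)$ volunteered in a call of Restore$(i)$. Its owner is $i$. By (B), its endpoints were in different parts when the call began. If the edge is not eligible when its turn comes, then its endpoints were merged earlier in the same call, so it is self-captured.

Hence at most $4n/\lambda+\zeta|M(\varphi)|+Y$ edges of $M(\varphi)$ are volunteered, and the others are checked. The claim follows from $\zeta<1$ and $\lambda|M(\varphi)|\ge\kappa n$. ∎

### 3.4 Concluding the Proof

*Proof of Theorem 2.* By Lemma 3.3 and averaging, we can fix balanced owners and public coins for which the protocol succeeds with probability greater than $2e^{-n}$. Run the audit with the informed guide.

By Lemmas 3.2 and 3.4, there is an outcome in which the audit does not abort and both bounds on $\mathrm{ch}$ hold. Therefore
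$$(1-\varepsilon)(1-\zeta)\kappa\ \le\ \ln(e^2/\eta)+\lambda Y/n+4 .$$
Finally, $\ln(e^2/\eta)=\ln(2+s/n)+O(1/\varepsilon)$ and $\lambda Y/n=O(1+p\ln n/\ln T)$. ∎

## 4 Coloring Triangle-Free Graphs

We prove Result 1 for every fixed girth. The triangle-free case is $g=4$.

**Theorem 3.** *For every $\varepsilon>0$ and integer $g\ge4$, there are $k_0,n_0$ with the following property. Let $n\ge n_0$, $k\ge k_0$, and let $\Delta$ be an integer with*
$$k\le\Delta\le n^{1/(g-2)}/\ln^3n .$$
*Consider the task of properly coloring every $n$-vertex graph of girth at least $g$ and maximum degree at most $\Delta$ with at most $\Delta/k$ colors, with success probability at least $2/3$.*

1. *An $r$-pass algorithm with $S$ bits of memory must have $rS\ge ne^{(1/2-\varepsilon)k}$, even on randomly ordered streams.*
2. *Two players who partition the edges between them must exchange at least $ne^{k/8}$ bits, however many rounds they use.*

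### Proof of Theorem 3

We need a host graph of large girth on which no coloring does much better than a random one. We obtain it by deleting edge-disjoint short cycles, in the manner of Krivelevich [17].

**Lemma 4.1.** *Fix $\delta\in(0,1/10)$ and $g\ge4$, and let $n$ be large. Suppose $d\le n^{1/(g-2)}/\ln n$ and $1\le q\le d/\ln^2n$. There is an $n$-vertex graph $\Gamma$ of girth at least $g$ and maximum degree at most $(1+\delta)d$ such that every $q$-coloring $\varphi$ has*
$$|M(\varphi)|\ge(1-3\delta)\frac{dn}{2q}.$$

*Proof.* Sample $\Gamma_0\sim\mathcal G_{n,\rho}$ with $\rho:=d/n$. Since $d\ge\ln^2n$, w.h.p. its maximum degree is at most $(1+\delta)d$. Choose a maximal family of edge-disjoint cycles of length less than $g$, and delete all their edges. The resulting graph $\Gamma$ has girth at least $g$.

Fix a $q$-coloring. By convexity, it has $N\ge n^2/(2q)-n/2$ monochromatic pairs of vertices. Thus
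$$m:=\rho N\ge(1-\delta)\frac{dn}{2q}\ge\frac{n\ln^2n}3 .$$
Except with probability $e^{-\delta^2m/2}$, at least $(1-\delta)m$ of these pairs are edges of $\Gamma_0$.

The expected number of cycles of length less than $g$ that contain a monochromatic edge is at most
$$\nu:=\sum_{j=3}^{g-1}Nn^{j-2}\rho^j\le m\cdot\frac{g\,d^{g-2}}n=o(m).$$
Edge-disjoint cycles appear independently. The probability that $\Gamma_0$ contains $t:=\lceil\delta m/g\rceil$ edge-disjoint such cycles is therefore at most $\nu^t/t!\le e^{-t}$. Outside this event, at most $\delta m$ monochromatic edges are deleted.

So at least $(1-2\delta)m$ monochromatic edges remain, except with probability $e^{-\Omega(n\ln^2n)}$. A union bound over the $q^n\le e^{n\ln n}$ colorings completes the proof. ∎

*Proof of Theorem 3.* We may assume $\varepsilon\le1/25$. Apply Lemma 4.1 with $\delta:=\varepsilon/4$, $d:=\Delta\ln^2n$ and $q:=\lfloor\Delta/k\rfloor$. Set $p:=1/((1+\delta)\ln^2n)$. Every $q$-coloring satisfies
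$$\frac{\lambda|M(\varphi)|}n\ge\frac{1-3\delta}{1+\delta}\cdot\frac k2\ge(1-\varepsilon)\frac k2=:\kappa ,$$
so $(\Gamma,p,q)$ is $\kappa$-hard.

The graph $\Gamma_p$ always has girth at least $g$. Each of its degrees is binomial with mean at most $\Delta$. By the two facts in Section 2.1, its maximum degree is at most $\Delta$ with probability at least $2^{-n}$. An algorithm or protocol for the task therefore succeeds on $\Gamma_p$ with probability at least $\frac23\cdot2^{-n}>3e^{-n}$.

Since $p\ln n\le1$, Theorem 1 gives $rS+n\ge ne^{\kappa-O(\sqrt\kappa)}$. This implies Part 1 for large $k$.

For Part 2, apply Theorem 2 with $T=2$ and accuracy parameter $1/100$. Here $1-\zeta>0.278$ and $\kappa\ge0.48k$. Hence $\ln(2+s/n)\ge0.13k-O(1)$, which implies Part 2 for large $k$. ∎

### Asymptotic Optimality of the Bounds in Theorem 3

The dependence on $k$ is matched by the graph partitioning algorithm of [2, Section 6]. We record the calculation to show the constant.

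**Proposition 4.2** (cf. [2]). *Fix $\varepsilon\in(0,1)$. For all sufficiently large $k\le\ln\Delta/(1+\varepsilon)$, a one-pass algorithm w.h.p. colors triangle-free graphs with at most $\Delta/k$ colors using $O_\varepsilon(ne^{(1+\varepsilon)k}\log^2n)$ bits.*

*Proof.* Let $\delta:=\varepsilon/3$ and $d:=\max\{e^{(1+\varepsilon)k},\,9\delta^{-2}\ln n\}$. If $\Delta\le d$, store the graph and apply Proposition 2.1.

Otherwise, assign the vertices independently at random to $t:=\lfloor\Delta/d\rfloor$ parts, and store the edges inside parts. By the Chernoff bound, w.h.p. each part has maximum degree at most $(1+\delta)\Delta/t\le4d$. Apply Proposition 2.1 to each part with a separate palette. The total number of colors is at most $(1+\delta)^2\Delta/\ln d\le\Delta/k$. ∎

If Proposition 2.1 held with leading constant $1/2$, the same proof would give the exponent $(1/2+\varepsilon)k$. Improving the exponent in Theorem 3 would therefore require showing that this constant exceeds $1/2$.

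Next we show that the range of $\Delta$ for $g=4$ is nearly the largest possible. The algorithm uses the classical device of taking neighborhoods as color classes (see, e.g., [13]).

**Proposition 4.3.** *A one-pass algorithm with $O(n\log^2n)$ bits w.h.p. colors any triangle-free graph with $O(\sqrt n\log n)$ colors. For $\Delta\ge\sqrt n\ln^3n$, this is $o(\Delta/\ln\Delta)$ colors.*

*Proof.* Sample $\lceil\sqrt n\rceil$ vertices independently to form a set $R$. Also place each vertex independently in one of $\lceil\sqrt n\rceil$ random buckets. Each vertex records one neighbor in $R$, if it has one, and up to $20\ln n$ neighbors in its own bucket.

A vertex that records a neighbor $x\in R$ receives the color $x$. Two adjacent vertices cannot record the same $x$, since the graph is triangle-free.

W.h.p. every remaining vertex has degree at most $3\sqrt n\ln n$. W.h.p. every vertex of such degree has at most $20\ln n$ neighbors in its bucket. So we know all edges between remaining vertices of the same bucket. Color each bucket greedily with $O(\log n)$ new colors. ∎

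## 5 Coloring Random Graphs

We finish with Result 2. By Proposition 2.2, the number $q$ below is w.h.p. $(\alpha+o(1))\chi(\mathcal G_{n,p})$.

**Theorem 4.** *Fix $\alpha>1$ and $\varepsilon>0$. Let $p\le1/2$ satisfy $d:=np=(\ln n)^{\omega(1)}$, and put $q:=\lfloor\alpha\lambda n/(2\ln d)\rfloor$. For large $n$:*

1. *An $r$-pass algorithm with $S$ bits that properly $q$-colors $\mathcal G_{n,p}$ with probability greater than $3e^{-n}$ must have $rS\ge nd^{1/\alpha-\varepsilon}$. This holds even when the edges arrive in random order.*
2. *A one-pass algorithm with $O(nd^{1/\alpha+\varepsilon}\log n)$ bits w.h.p. properly $q$-colors $\mathcal G_{n,p}$, in any edge order.*

*Proof of Part 1.* Take $\Gamma=K_n$. Every $q$-coloring has $|M(\varphi)|\ge n^2/(2q)-n/2$. So $(K_n,p,q)$ is $\kappa$-hard for $\kappa:=(\ln d)/\alpha-1$.

If $p\le n^{-1/2}$, then $p\ln n=o(1)$. Otherwise $\kappa=\Omega(\ln n)$. In both cases $p\ln n=O(\kappa)$, and Theorem 1 gives
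$$rS+n\ge nd^{1/\alpha}e^{-O(\sqrt{\ln d})}.\qquad∎$$

*Proof of Part 2.* We may assume $1/\alpha+\varepsilon<1$. Let $m_0:=\lceil d^{1/\alpha+\varepsilon}/p\rceil$, and split the vertices in advance into parts of sizes between $m_0$ and $2m_0$. Store the edges inside parts. W.h.p. there are $O(nd^{1/\alpha+\varepsilon})$ of them. Color each part optimally with its own palette.

By Proposition 2.2, a part of size $m$ w.h.p. has chromatic number
$$(1+o(1))\frac{\alpha\lambda m}{2(1+\alpha\varepsilon)\ln d}.$$
Call a part *bad* if its chromatic number exceeds $\alpha\lambda m/(2(1+\alpha\varepsilon/2)\ln d)$. By Markov's inequality, w.h.p. the bad parts contain $o(n)$ vertices in total.

To bound their contribution, run the greedy algorithm on a part of size $m$ with $Q:=\lceil2\lambda m/\ln(\lambda m)\rceil$ colors, exposing edges one vertex at a time. Suppose the current color classes have sizes $m_1,\dots,m_Q$. By convexity, the next vertex finds no available color with probability
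$$\prod_{j=1}^Q\big(1-e^{-\lambda m_j}\big)\le\exp\big(-Qe^{-\lambda m/Q}\big)\le\exp\big(-Q/\sqrt{\lambda m}\big)=n^{-\omega(1)} .$$
So w.h.p. every part, bad or not, needs only $O(\lambda m/\ln d)$ colors. The total number of colors is therefore at most
$$\frac{\alpha\lambda n}{2(1+\alpha\varepsilon/2)\ln d}+o\Big(\frac{\lambda n}{\ln d}\Big)\le q .\qquad∎$$
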